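# A sharp lifetime ceiling for direct interlayer excitons in van der Waals heterostructures

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how long a momentum-direct interlayer exciton can live before it radiates. Within the effective-mass and golden-rule description, we prove that the radiative lifetime of a thermalized ensemble obeys $\tau\le C\tau_0(E_{kin}/E_c+18)$, with $C=3.953\ldots$ given in closed form. Here $\tau_0$ is the lifetime at zero momentum, $E_{kin}$ is the mean kinetic energy, and $E_c$ is the kinetic energy at the edge of the light cone. The ceiling holds for any potential landscape, density, temperature, exciton interaction potential and phonon coupling strength. The constant is optimal and is approached by a triangular lattice of exciton droplets. For isolated traps, the optimal constant is 0.817. We also bound $E_{kin}$ by material parameters and derive a lifetime floor for phonon-assisted emission of momentum-indirect excitons. The bounds give a test of the direct and indirect assignment of the MoSe$_2$/WSe$_2$ photoluminescence doublet that requires no model of the landscape's shape.

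---

Heterostructures of transition metal dichalcogenides host interlayer excitons (IXs), whose electron and hole reside in different monolayers [1]. Their long lifetimes allow dense and cold bosonic ensembles to form. A long lifetime can have several origins, however. The optical dipole may be weak, the center of mass may be localized, or the electron and hole may occupy different valleys.

Miller *et al.* [2] resolved the IX photoluminescence (PL) of MoSe$_2$/WSe$_2$ into two lines, 30–50 meV apart, with decay times of up to 100 ns. They assigned the upper line to a momentum-direct K–K exciton and the lower one to a momentum-indirect Σ–K exciton. The slower decay of the lower line was one of their arguments. Related multiplets have since been attributed to two indirect transitions [3], to singlet and triplet excitons [4], and to moiré-confined states [5], as reviewed in [6]. Absorption measurements gave an intrinsic lifetime of 0.40 ns for the direct IX and pointed to an indirect emission mechanism [7].

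Existing lifetime theories treat specified exciton states. The radiative rate scales with a coherence area [8], and the lifetime of free thermal excitons is linear in temperature [9,10]. Localized excitons [11,12], twisted bilayers [13,14], reconstructed and disordered bilayers [15], and phonon-assisted emission [16] have been calculated for particular wave functions or potentials. In a real sample, neither the landscape nor the many-body state is known. To our knowledge, no upper limit on the radiative lifetime has been established that holds without this information.

Here, we derive such a limit for direct IXs and find its optimal constant. It applies from dilute localized excitons to strongly correlated liquids and condensates. We complement it with a lower limit for indirect IXs. All results are analytical.

We consider bosonic excitons of mass $M$ with a uniform, circular in-plane dipole in a homogeneous medium. We call them direct if the light cone $|\mathbf k|<k_0$ is centered on their band minimum, as in a commensurate region of the bilayer. As usual, we neglect the variation of the photon energy across one PL line. The golden rule then gives [9,10]

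$$
\frac1\tau=\int\Gamma(\mathbf k)\,\nu(d\mathbf k),\qquad 
\Gamma(\mathbf k)=\frac1{2\tau_0}\left(\frac{k_0}{k_z}+\frac{k_z}{k_0}\right),\tag{1}
$$

where $k_z=(k_0^2-k^2)^{1/2}$ and $\Gamma=0$ for $k\ge k_0$. The probability distribution $\nu$ is the exact momentum distribution of the interacting excitons. Inside the cone $\Gamma\ge1/\tau_0$, and

$$
\int\frac{d^2k}{(2\pi)^2}\,\Gamma(\mathbf k)=\frac{k_0^2}{3\pi\tau_0}.\tag{2}
$$

We define $E_c=\hbar^2k_0^2/2M$ and $E_{kin}=\hbar^2\langle k^2\rangle/2M$. For a Gaussian $\nu$ with $E_{kin}\gg E_c$, Eq. (1) gives the known result $\tau=\frac34\tau_0E_{kin}/E_c$. This case includes dilute free excitons and a single exciton in an isotropic harmonic trap.

The Hamiltonian $H$ consists of the kinetic energies of the excitons and of finitely many lattice coordinates, plus a real potential $U$ of all coordinates. We require that $U$ be locally integrable, bounded below and symmetric in identical excitons, and that the partition function $Z$ be finite. Thus $U$ may contain disorder, strain, many-body interactions and anharmonic phonons. Spin and valley are conserved labels, and other bosonic exciton species may be present. The sample has hard walls or periodic boundaries.

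By a *thermalized ensemble* we mean a Gibbs state of such a Hamiltonian, or any statistical mixture of such states. Separate traps may therefore have unrelated occupations and temperatures.

Our main result is that **every thermalized ensemble of direct excitons satisfies**

$$
\boxed{\ \tau\le C\,\tau_0\left(\frac{E_{kin}}{E_c}+\frac{\pi^3}{\sqrt3}\right),\qquad C=\frac{32\pi}{\sqrt3\,j^2}=3.953\ldots\ }\tag{3}
$$

Here $j=3.8317\ldots$ is the first positive zero of the Bessel function $J_1$, and $\pi^3/\sqrt3<18$. No smaller $C$ is possible, whatever additive constant is allowed.

The second result concerns excitons confined to isolated traps that are small enough to radiate as point dipoles. In this case the local dipole may vary in magnitude, phase and direction, as it does in a moiré cell. Let $\mathbf d(\mathbf r)$ be this dipole, in units of the one that defines $\tau_0$. If $\mathrm{Re}[\mathbf e^*\!\cdot\mathbf d(\mathbf r)]\ge d_0>0$ throughout each trap for some complex unit vector $\mathbf e$, then

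$$
\tau\le\frac{12}{j^2}\,\frac{\tau_0}{d_0^2}\,\frac{E_{kin}}{E_c},\qquad \frac{12}{j^2}=0.817\ldots\tag{4}
$$

This constant is also optimal. For a uniform dipole and a given kinetic energy, no trap shape, occupation or phonon coupling can exceed the Gaussian lifetime by more than 9%.

Third, $E_{kin}$ can be eliminated in favor of material parameters. Consider a periodic sample of density $n$ with

$$
U=\sum_iV(\mathbf r_i)+\sum_{i<l}v(\mathbf r_i-\mathbf r_l)+\sum_\lambda\Big[\tfrac12\omega_\lambda^2Q_\lambda^2+Q_\lambda\sum_ic_\lambda(\mathbf r_i)\Big].
$$

The landscape $V$ and the couplings $c_\lambda$ are bounded, and the $Q_\lambda$ are mass-weighted normal coordinates. The phonons mediate the static attraction $v_{ph}(\mathbf r,\mathbf r')=\sum_\lambda c_\lambda(\mathbf r)c_\lambda(\mathbf r')/\omega_\lambda^2$. We assume that the repulsion $v$ is integrable and satisfies $v\ge\max(0,v_{ph})$. Then, at temperature $T$,

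$$
E_{kin}\le k_BT+W+\sqrt{2Wk_BT},\qquad W=\bar V-V_{min}+\varepsilon_p+n\!\int\! v\,d^2r.\tag{5}
$$

Here $\bar V$ is the spatial mean of the landscape, and $\varepsilon_p=\frac12\max_{\mathbf r}v_{ph}(\mathbf r,\mathbf r)$ is the lattice relaxation energy. The last term of $W$ is the plate-capacitor blueshift.

Fourth, an indirect exciton can radiate by emitting an intervalley phonon and passing virtually through a bright band. If that band has intrinsic lifetime $\tau_0$, then to leading order in the intervalley coupling

$$
\tau_{ind}\ge\tau_0\,\frac{3\pi\Delta^2}{k_0^2m^2}.\tag{6}
$$

The coupling $m$ and the detuning $\Delta>0$ are defined below. At a given detuning, this floor does not depend on how strongly the indirect exciton is localized.

We now turn to the proofs, which use two external results. The first is Nash's inequality [17] with the sharp constant of Carlen and Loss [18]. For $u\in L^1(\mathbb R^2)\cap H^1(\mathbb R^2)$, it reads

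$$
\|u\|_1^2\,\|\nabla u\|_2^2\ge\frac{\pi j^2}{4}\,\|u\|_2^4.\tag{7}
$$

Equality holds for the droplet $h_\ell(r)=J_0(r/\ell)-J_0(j)$ on $r<j\ell$, extended by zero.

The second is a test function of the kind that Cohn and Elkies introduced for sphere packing [19]. We need a real, even, continuous and integrable $f$, with integrable Fourier transform $F$, such that

$$
f(0)=1,\qquad f(\mathbf k)\le0\ \text{ for }k\ge k_0,\qquad 
F(\mathbf r)=\int\frac{d^2k}{(2\pi)^2}f(\mathbf k)e^{-i\mathbf k\cdot\mathbf r}\ge0.\tag{8}
$$

We put $\sigma=k_0^{-2}\int f\,d^2k$. Any such function bounds the density of circle packings by $\pi/(4\sigma)$. A recent computer-assisted proof [20] constructs a radial Schwartz function that attains the optimal density $\pi/(2\sqrt3)$. After rescaling, it satisfies (8) with $\sigma=\sqrt3/2$.

An elementary alternative is the normalized overlap area of two disks of radius $k_0/2$ displaced by $\mathbf k$, which has $\sigma=\pi/4$. We keep $\sigma$ general so that the dependence on [20] remains visible.

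To start with, we decompose the ensemble into nonnegative wave functions. Let $P$ be the Bose symmetrizer and $\beta=1/k_BT$. The Gibbs state equals $A^2$, where $A=Z^{-1/2}Pe^{-\beta H/2}$. By the Feynman–Kac formula [21], the kernel $A(X,X')$ is symmetric and nonnegative.

We single out the position of one exciton by writing $X=(\mathbf r,Y)$. With $\alpha=(Y,X')$ and $\psi_\alpha(\mathbf r)=A(\mathbf r,Y;X')$, its density matrix is

$$
\gamma(\mathbf r,\mathbf r')=\int d\alpha\,\psi_\alpha(\mathbf r)\psi_\alpha(\mathbf r'),\qquad\psi_\alpha\ge0.\tag{9}
$$

Moreover, $\int d\alpha\,\|\psi_\alpha\|_2^2=1$ and $\int d\alpha\,\|\nabla\psi_\alpha\|_2^2=\langle k^2\rangle$, which we may take to be finite. Mixtures have the same form with a larger index set. Equation (9) is the only property of the ensemble that enters (3) and (4). It implies that the spatially averaged coherence is nonnegative:

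$$
g(\mathbf r)=\int e^{i\mathbf k\cdot\mathbf r}\nu(d\mathbf k)=\int d\alpha\int d^2x\,\psi_\alpha(\mathbf x)\psi_\alpha(\mathbf x+\mathbf r)\ge0.
$$

Distant regions can still interfere destructively in the far field, and the test function controls this interference. Since $F\ge0$, we have $f\le f(0)=1$. Together with the sign condition in (8), this gives $f\le\tau_0\Gamma$ everywhere. Hence

$$
\frac{\tau_0}{\tau}\ge\int f\,d\nu=\int F(\mathbf r)\,g(\mathbf r)\,d^2r.\tag{10}
$$

The same two properties of $f$ bound $F$ from below:

$$
(2\pi)^2F(\mathbf r)=\sigma k_0^2-\int f(\mathbf k)(1-\cos\mathbf k\!\cdot\!\mathbf r)\,d^2k
\ \ge\ \sigma k_0^2-\int_{k<k_0}\frac{(\mathbf k\cdot\mathbf r)^2}{2}\,d^2k .
$$

The last integral equals $\pi k_0^4r^2/8$. Using $F\ge0$ once more, we find

$$
F(\mathbf r)\ge\frac{\sigma k_0^2}{4\pi^2}\max\left(0,\,1-\frac{r^2}{2L^2}\right),\qquad L^2=\frac{4\sigma}{\pi k_0^2}.\tag{11}
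$$

Next, we cut the wave functions into pieces of size $L$ by a standard localization argument [22]. We take the window

$$
\chi(\mathbf x)=\frac2L\cos\frac{\pi x_1}{L}\cos\frac{\pi x_2}{L}
$$

on the square $|x_1|,|x_2|<L/2$, and zero elsewhere. It has $\|\chi\|_2=1$ and $\|\nabla\chi\|_2^2=2\pi^2/L^2$. Its autocorrelation is $w(\mathbf r)=a(|r_1|/L)\,a(|r_2|/L)$, where

$$
a(s)=(1-s)\cos\pi s+\frac{\sin\pi s}{\pi}\quad(0\le s\le1),
$$

and $a=0$ for $s>1$.

On $[0,1]$ we have $0\le a(s)\le1-s^2$. The lower bound holds because $\chi\ge0$. For the upper bound, the difference $1-s^2-a(s)$ vanishes at both endpoints and has derivative $s\,[\pi(1-s)\sin(\pi s)/s-2]$. The bracket decreases monotonically from $\pi^2-2$ to $-2$. The difference therefore rises and then falls, and it is nonnegative.

On the support of $w$, it follows that $w\le1-\max_ir_i^2/L^2\le1-r^2/(2L^2)$. Since $g\ge0$, Eqs. (10) and (11) yield

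$$
\frac{\tau_0}{\tau}\ge\frac{\sigma k_0^2}{4\pi^2}\int w\,g\,d^2r.\tag{12}
$$

We now define the pieces $u_{\alpha\mathbf b}(\mathbf x)=\chi(\mathbf x)\psi_\alpha(\mathbf x+\mathbf b)$. For hard walls, $\psi_\alpha$ is extended by zero and $\mathbf b$ runs over the plane. For periodic boundaries, $\psi_\alpha$ is extended periodically and $\mathbf b$ runs over one cell. In both cases,

$$
\int d\alpha\,d^2b\,\|u\|_2^2=1,\qquad
\int d\alpha\,d^2b\,\|\nabla u\|_2^2=\langle k^2\rangle+\frac{2\pi^2}{L^2},\qquad
\int d\alpha\,d^2b\,\|u\|_1^2=\int w\,g\,d^2r .
$$

The cross term in the second identity vanishes because $\int\chi\nabla\chi=0$. The third identity uses $u\ge0$.

We take the square root of (7), integrate over $\alpha$ and $\mathbf b$, and apply the Cauchy–Schwarz inequality. This gives

$$
\left(\int w\,g\,d^2r\right)\left(\langle k^2\rangle+\frac{2\pi^2}{L^2}\right)\ge\frac{\pi j^2}{4}.
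$$

Inserting this into (12), we obtain

$$
\tau\le\frac{16\pi}{\sigma j^2}\,\tau_0\left(\frac{E_{kin}}{E_c}+\frac{\pi^3}{2\sigma}\right).\tag{13}
$$

The choice $\sigma=\sqrt3/2$ proves (3). The elementary choice $\sigma=\pi/4$ gives $\tau\le4.36\,\tau_0(E_{kin}/E_c+2\pi^2)$. Only the final 10% improvement therefore relies on [20].

To show that $C$ is optimal, we place a droplet $h_\ell$ on each site of a triangular lattice, with $\ell$ small enough that the droplets do not overlap. We choose the shortest reciprocal lattice vector to have length $G=(1+\epsilon)k_0$. The cell area is then $\mathcal A=8\pi^2/(\sqrt3G^2)$.

All Bragg peaks except $\mathbf k=0$ lie outside the light cone. Equality in (7) gives

$$
\frac{\tau_0}{\tau}=\frac{\|h_\ell\|_1^2}{\mathcal A\,\|h_\ell\|_2^2}=\frac{\pi j^2}{4\mathcal A\langle k^2\rangle}=\frac{(1+\epsilon)^2}{C}\,\frac{E_c}{E_{kin}}.\tag{14}
$$

This state is a limit of thermalized ensembles. Smoothing it and adding a small constant produces a strictly positive, smooth, periodic function $\psi$. The changes in $\tau$ and $E_{kin}$ can be made arbitrarily small. Because $\psi$ is a positive eigenfunction in the smooth potential $V=(\hbar^2/2M)\nabla^2\psi/\psi$, it is the nondegenerate ground state. The one-exciton Gibbs state tends to it as $T\to0$.

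Letting $\epsilon\to0$, and $\ell\to0$ so that $E_{kin}/E_c\to\infty$, proves optimality. The darkest direct ensembles thus include coherent triangular arrays with a spacing of $2/\sqrt3$ optical wavelengths.

For a small trap, the total emission rate in a homogeneous medium is proportional to the squared transition dipole, whatever its orientation. Equation (2) fixes the prefactor:

$$
\frac1\tau=\frac{k_0^2}{3\pi\tau_0}\int d\alpha\,\Big|\int\mathbf d\,\psi_\alpha\,d^2r\Big|^2
\ \ge\ \frac{k_0^2d_0^2}{3\pi\tau_0}\int d\alpha\,\|\psi_\alpha\|_1^2 .
$$

Applying (7) and the Cauchy–Schwarz inequality directly to $\psi_\alpha$ shows that the last integral is at least $\pi j^2/(4\langle k^2\rangle)$. This proves (4). A single droplet with a uniform dipole gives equality. It is approximated by ground states as before, with the lowest hard-wall mode of a surrounding disk replacing the added constant.

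We next prove (5). Let $K$ be the kinetic energy of the $N$ excitons, and let $\mathcal F$ denote the free energy. For $0<s<1$, the Gibbs variational principle gives

$$
sNE_{kin}\le\mathcal F(H)-\mathcal F(H-sK).\tag{15}
$$

For an upper bound on $\mathcal F(H)$, we use the ideal Bose gas times the uncoupled phonon Gibbs state as a trial state. We denote their partition functions by $Z_0(\beta)$ and $Z_{ph}$. The linear phonon coupling averages to zero. Since $v\ge0$, its Fourier components are bounded by $\int v$, so the direct and exchange energies are each at most $\frac12Nn\int v$. Thus

$$
\mathcal F(H)\le-k_BT\ln[Z_0(\beta)Z_{ph}]+N\Big(\bar V+n\!\int\! v\Big).
$$

For a lower bound on $\mathcal F(H-sK)$, we integrate out the phonons at fixed exciton paths. Mode $\lambda$ is driven by $J_\lambda(t)=\sum_ic_\lambda(\mathbf r_i(t))$. Its propagator at each Matsubara frequency is at most $1/\omega_\lambda^2$. The phonon factor is therefore at most

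$$
Z_{ph}\exp\int_0^\beta dt\sum_\lambda\frac{J_\lambda(t)^2}{2\omega_\lambda^2}.
$$

The integrand is at most $N\varepsilon_p+\sum_{i<l}v_{ph}(\mathbf r_i,\mathbf r_l)$, and the repulsion compensates the pair term. All path weights are positive, so

$$
\mathcal F(H-sK)\ge-k_BT\ln[Z_0((1-s)\beta)Z_{ph}]+N(V_{min}-\varepsilon_p).
$$

Finally, $Z_0(\beta)$ is a positive sum over permutations of products of at most $N$ one-particle partition functions $z(p\beta)$, where $p$ is a cycle length. Poisson summation over the periods $\mathbf R$ of the sample gives $\beta z(\beta)\propto\sum_{\mathbf R}e^{-MR^2/2\hbar^2\beta}$, which increases with $\beta$. Hence $Z_0((1-s)\beta)\le(1-s)^{-N}Z_0(\beta)$, and (15) becomes

$$
sE_{kin}\le W-k_BT\ln(1-s).
$$

If $x=E_{kin}/k_BT\le1$, Eq. (5) already holds. Otherwise, we choose $s=1-1/x$ and obtain $x-1-\ln x\le y^2/2$, where $y=(2W/k_BT)^{1/2}$. The left side increases for $x>1$, and $\ln(1+y+y^2/2)\le y$. Therefore $x\le1+y+y^2/2$, which is (5).

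For the floor (6), we take a normalized eigenstate $\Psi$ of indirect excitons in a finite flake. It has energy $E$ and contains no intervalley phonons. Emission of a phonon of branch $\mu$, wave vector $\mathbf q$ and energy $\hbar\omega_{\mathbf q\mu}\ge\hbar\omega_{min}$ transfers one exciton to the bright band. The matrix element is $m_{\mathbf q\mu}e^{-i\mathbf q\cdot\mathbf r}$ divided by the square root of the normalization area, with $\mathbf q$ measured from the valley offset.

The intermediate Hamiltonian is $H_b=p^2/2M+\mathcal H(\mathbf r)$, where $\mathcal H(\mathbf r)$ describes the system with the bright exciton clamped at $\mathbf r$. Let $E_b$ be a lower bound on $\mathcal H(\mathbf r)$ for all $\mathbf r$. We define

$$
m^2=\max_{\mathbf q}\sum_\mu|m_{\mathbf q\mu}|^2,\qquad\Delta=E_b+\hbar\omega_{min}-E,
$$

and assume $\Delta>0$. For a single exciton without intravalley lattice relaxation, $\Delta$ is the distance from the highest emitted photon energy to the bottom of the bright landscape.

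The second-order golden rule gives the rate per exciton as $\int d^2k\,(2\pi)^{-2}\,\Gamma(\mathbf k)S(\mathbf k)$, with

$$
S(\mathbf k)=\sum_\mu\int\frac{d^2q}{(2\pi)^2}|m_{\mathbf q\mu}|^2\,
\big\|\langle\mathbf k|(H_b+\hbar\omega_{\mathbf q\mu}-E)^{-1}e^{-i\mathbf q\cdot\mathbf r}\Psi\big\|^2 .
$$

Here $\langle\mathbf k|$ integrates the bright-exciton coordinate against $e^{-i\mathbf k\cdot\mathbf r}$, and the norm is over all remaining coordinates.

We write the resolvent as $\int_0^\infty dt\,e^{-t(H_b+\hbar\omega_{\mathbf q\mu}-E)}$. In the Trotter product for $e^{-tH_b}$, the free kernels are positive and integrate to at most one. The norms of the remaining factors multiply to at most $e^{-tE_b}$. Consequently,

$$
\langle\mathbf k|e^{-tH_b}\Phi=\int d^2r\,B_t(\mathbf r)\Phi(\mathbf r),\qquad\|B_t(\mathbf r)\|\le e^{-tE_b}.
$$

Minkowski's inequality in $t$, followed by Parseval's identity in $\mathbf q$, gives

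$$
\sqrt{S(\mathbf k)}\le m\int_0^\infty dt\,e^{-t(\hbar\omega_{min}-E)}\Big(\int d^2r\,\|B_t(\mathbf r)\Psi(\mathbf r)\|^2\Big)^{1/2}\le\frac m\Delta .
$$

With (2), this proves (6). If several bright bands contribute, with individual floors $\tau_b$, the triangle inequality gives $\tau_{ind}^{-1/2}\le\sum_b\tau_b^{-1/2}$.

We now apply the bounds to the doublet of [2]. For illustration, we take $\tau_0=0.40$ ns [7], $M=1.2\,m_e$, and the vacuum light cone at 1.38 eV, so that $E_c=1.55$ µeV. Table 1 lists the resulting limits.

A direct exciton with a Gaussian momentum distribution already reaches 100 ns at $E_{kin}\approx0.5$ meV. Its lifetime doubles when its kinetic energy doubles. Neither the magnitude of the reported decay times nor their ordering therefore requires an indirect exciton.

The absolute brightness is more informative. Suppose that $N$ excitons emit $R$ photons per second into a line, and let $\tau_{max}$ be the ceiling (3) or (4). Then at most $R\tau_{max}$ of them can be thermalized direct excitons of that line. If $R\tau_{max}\ll N$, most of the population resides elsewhere, and no choice of landscape with the same kinetic energy restores a purely direct assignment. Conversely, a rate $R/N$ above the limit set by (6) excludes purely phonon-assisted emission within the assumptions of that bound.

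When both lines radiate through the same bright band, $\tau_0$ cancels from the comparison. The allowed ranges (3) and (6) are disjoint whenever

$$
C\,(E_{kin}+18E_c)<\frac{3\pi\hbar^2\Delta^2}{2Mm^2}.\tag{16}
$$

As an example, take $\Delta=30$ meV and $m^2=350$ meV$^2$nm$^2$. This coupling corresponds to a deformation potential of about 3 eV/Å and a 20 meV phonon in MoSe$_2$. The right side of (16) is then 0.77 eV, and the floor is 0.2 ms.

Intralayer intermediate states can lower the floor substantially. Adding one with an intrinsic lifetime of 0.2 ps, a detuning of 400 meV and the same coupling reduces it to about 10 µs. The ranges then remain disjoint for $E_{kin}\lesssim10$ meV in general, and for $E_{kin}\lesssim50$ meV in traps with $d_0=1$. These inputs are illustrative and are not fitted to a sample. Reference [2] reports no absolute photon yield, so we do not claim to settle the assignment for that heterostructure.

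A violation of the ceiling could also have explanations other than a Σ–K exciton. A triplet line must be tested with its own $\tau_0$. A twist displaces the light cone from the band minimum [13,14], so delocalized excitons in a twisted bilayer are not direct in our sense, although isolated moiré traps are covered by (4). Magnetic fields, a Fermi sea, valley-mixing exchange and nonthermal populations of excited states can each invalidate (9).

We note that the floor is less general than the ceiling. It is perturbative in the intervalley coupling and excludes defect-assisted zero-phonon emission. Its condition $\Delta>0$ can be met by low-lying states of dilute excitons and by interacting ground states, but not by a macroscopic interacting ensemble at finite temperature.

To conclude, the radiative lifetime of thermalized direct interlayer excitons has a ceiling set by their intrinsic lifetime and kinetic energy. Its optimal coefficient is $32\pi/(\sqrt3j^2)$ for arbitrary landscapes and $12/j^2$ for isolated traps, at any density and temperature. Together with the floor for phonon-assisted emission, the ceiling allows a direct or indirect assignment to be tested by counting photons per exciton.

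Related work exists outside exciton physics. Packing-type test functions have been used to estimate integrals of positive definite functions [23], and the suppression of emission by subwavelength order is known for atomic arrays [24]. The inequality (7) and the functions (8) are taken from [17–20]. Our contribution is the bounds (3)–(6) and the proof that the constants in (3) and (4) are optimal.

**Table 1.** Radiative lifetimes for the illustrative parameters in the text. The direct cases assume $E_{kin}\gg E_c$ and a uniform dipole.

| Ensemble | Lifetime | Value |
|---|---|---|
| Direct, Gaussian momenta (known [9,10]) | $\tau=0.75\,\tau_0E_{kin}/E_c$ | 0.19 µs per meV |
| Direct, any isolated trap | $\tau\le(12/j^2)\,\tau_0E_{kin}/E_c$ | 0.21 µs per meV |
| Direct, any landscape | $\tau\le C\tau_0(E_{kin}/E_c+18)$ | 1.02 µs per meV |
| Indirect, phonon-assisted | $\tau\ge3\pi\tau_0\Delta^2/(k_0m)^2$ | 0.2 ms, or 10 µs with the intralayer channel |
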